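# Tight Lower Bounds for Exponential-Time Approximation without Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmer, Kulik, Marx, Neuen and Sharma determined how fast a monotone subset minimization problem on $n$ elements can be $\beta$-approximated when the instance is hidden behind oracles. The optimal base of the exponent is $\mathtt{brute}(\beta)=1+(\beta-1)^{\beta-1}/\beta^\beta$ with feasibility tests alone, and a computable number $\mathtt{best}(\mathcal L,\beta)$ with a list $\mathcal L$ of extension algorithms. These bounds do not apply to algorithms that read their input. We show that the same two functions govern explicit problems.

1. For every $\beta\ge1$, the optimal base for $\beta$-approximating Hitting Set is exactly $\mathtt{brute}(\beta)^{s}$, where $2^s$ is the optimal base for CNF-SAT with unbounded clause width. This statement is unconditional. In particular, beating approximate brute force for a single ratio is equivalent to beating exhaustive search for CNF-SAT.
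2. For every $\mathcal L$ and $\beta$, there is an explicit problem with the extension algorithms of $\mathcal L$ on which no algorithm improves the base $\mathtt{best}(\mathcal L,\beta)$, unless Circuit-SAT on $N$ inputs can be solved in time $(2-\varepsilon)^N$ times a polynomial. This part uses the recently announced subexponential algorithm for 3-SAT as a decoder.

The first result rests on a gap-producing reduction that loses asymptotically nothing in the exponent.

## 1 Introduction

In a *monotone subset minimization problem*, the input describes a universe of $n$ elements and a family of feasible sets that is closed under supersets. The task is to find a smallest feasible set. Hitting Set, Vertex Cover and Feedback Vertex Set all have this form.

Two general methods give $\beta$-approximations for such problems. *Approximate brute force* [EKMNS22] only tests feasibility. Its running time has base
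$$\mathtt{brute}(\beta)=1+\exp\left(-\beta\,\mathcal H(1/\beta)\right),$$
where $\mathcal H(x)=-x\ln x-(1-x)\ln(1-x)$. *Approximate monotone local search* [FGLS19, EKMNS22, EKMNS24] also calls existing parameterized or polynomial-time approximation algorithms. If a list $\mathcal L$ specifies their guarantees, it reaches a base denoted by $\mathtt{best}(\mathcal L,\beta)$.

Esmer et al. [EKMNS22, EKMNS24] proved that both methods are optimal when these subroutines are the only access to the instance. Their adversary hides a random solution behind an oracle. An actual algorithm sees the whole instance, and the difference matters. Two recent preprints give subexponential algorithms for 3-SAT [Cla26, Ope26]. They lead to subexponential algorithms for Vertex Cover, $d$-Hitting Set and Feedback Vertex Set [KPSXZ26], three of the problems that motivated the oracle model. One may therefore suspect that $\mathtt{brute}$ and $\mathtt{best}$ describe the model and not any explicit problem.

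We show that this is not the case, unless exhaustive search for satisfiability can be beaten. We work with formulas of unbounded width and with circuits, for which no such improvement is known to follow from [Cla26, Ope26].

**Approximate brute force.** Our first result determines the complexity of approximating Hitting Set, for all ratios at once, in terms of a single constant. The same statement holds for Set Cover with $n$ sets, which is the same problem.

> If $2^s$ is the optimal base for CNF-SAT, then $\mathtt{brute}(\beta)^s$ is the optimal base for $\beta$-approximating Hitting Set, for every $\beta\ge1$.

For example, $\mathtt{brute}(2)=1.25$, and a $2$-approximation with base $1.249$ would solve CNF-SAT with base $2^{0.997}$. Likewise, improving on brute force for ratio $1000$ is equivalent to solving Hitting Set exactly with a base below $2$.

**Approximate monotone local search.** Our second result removes the oracles from the main theorem of [EKMNS24], for all of its parameters.

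> Unless exhaustive search for Circuit-SAT can be beaten, no way of repurposing extension algorithms improves on $\mathtt{best}(\mathcal L,\beta)$, even if it inspects the instance and the code of these algorithms.

This includes the base $2-1/c$ of Fomin et al. [FGLS19].

**Earlier work.** Cygan et al. [CDL+16] related exact Hitting Set to CNF-SAT, which is essentially the case $\beta=1$ of our first result. Strong time lower bounds for approximating Set Cover are known when the optimum is small [KLM19, GR26, LZ26] and when the ratio is logarithmic [CHK20]. They do not determine the base when the optimum is linear in $n$, which is where brute force is slowest. To our knowledge, for $\beta>1$ the only previous lower bounds matching $\mathtt{brute}$ or $\mathtt{best}$ were the oracle bounds.

The usual route through PCPs does not reach this precision. Any constant-factor loss in $n$ changes the base, and even constant-query PCPs of linear length are open [GJ26].

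**Techniques.** Both reductions encode an assignment as a set $R$ of size at most $k$, using a code of the largest possible rate. Encoding witnesses so that partial information suffices goes back to [GHLP99, KS99].

For Hitting Set we need more than decoding. If the formula is unsatisfiable, then every set $S$ of size $\beta k$ must be refuted by a *small* set of elements outside $S$. These refutations become the sets to be hit. We obtain them in three steps.

1. We superimpose many small random codes [KS64] on overlapping parts of the universe, chosen by an expander in the spirit of [AEL95]. Successive decoding [Cov72] then gives short lists for almost all symbols, at the optimal rate.
2. We adapt the equivalence classes of Hemenway and Wootters [HW18] to make almost all symbols locally determined by a constant number of them.
3. We recover the remaining symbols with the expander codes of Hemenway, Ostrovsky and Wootters [HOW15].

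Clauses may have linear width, so in the last two steps we bound the cost of recovering many symbols together.

For the second result, the extension algorithms must list decode from two-sided errors up to capacity. We use a sparse random hash function (compare [App17, MRRSW20]) and decode it with the subexponential 3-SAT algorithm.

## 2 Our Results

### 2.1 Computation Model

Algorithms may be randomized. A *$\beta$-approximation* always returns a feasible set, and with probability at least $1/2$ its size is at most $\beta$ times the optimum. The *optimal base* for $\beta$-approximating a problem is the infimum of all $d\ge1$ for which a $\beta$-approximation runs in time $d^n|I|^{O(1)}$, where $|I|$ is the input length.

An instance of Hitting Set is a list of nonempty subsets of a universe with $n$ elements. A set is feasible if it intersects all of them. We write $\mathtt{hs}(\beta)$ for the optimal base of this problem.

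Let $s_{\rm cnf}$ be the infimum of all $s$ such that satisfiability of a CNF formula $\varphi$ with $N$ variables can be decided in time $2^{sN}|\varphi|^{O(1)}$. Define $s_{\rm circ}$ in the same way for circuits with $N$ inputs. Then $s_{\rm cnf}\le s_{\rm circ}\le1$. The hypothesis $s_{\rm cnf}=1$ is the unbounded-width form of the Strong Exponential-Time Hypothesis.

### 2.2 Approximating Hitting Set

**Theorem 2.1 (Main result: Hitting Set).** *For every $\beta\ge1$ we have $\mathtt{hs}(\beta)=\mathtt{brute}(\beta)^{s_{\rm cnf}}$.*

The lower bound comes from a reduction that works for any two densities $0<\kappa<\sigma<1$. Define
$$D(\kappa,\sigma)=\mathcal H(\kappa)-\sigma\mathcal H(\kappa/\sigma)=\int_0^\kappa\ln\frac{1-u}{\sigma-u}\,du .\tag{1}$$
A random set of size $\sigma n$ contains a given set of size $\kappa n$ with probability $e^{-D(\kappa,\sigma)n}$, up to polynomial factors. So $D$ is the exponent of brute force for the gap problem.

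**Theorem 2.2 (Gap reduction).** *Fix $0<\kappa<\sigma<1$, $0<\rho<D(\kappa,\sigma)$ and $\varepsilon,\gamma\in(0,1)$. There is a randomized algorithm that maps a CNF formula $\varphi$ with $N$ variables and width at most $w\le N$ to a Hitting Set instance with the following properties.*

1. *It has $n=\Theta(N)$ elements, where $n\le(\ln2/\rho)N+O(1)$.*
2. *It has $2^{O(w^{1-\gamma}N^\gamma)}$ sets and is computed in time $2^{O(w^{1-\gamma}N^\gamma)}|\varphi|^{O(1)}$.*
3. *If $\varphi$ is satisfiable, then with probability $\Omega(2^{-\varepsilon N})$ there is a hitting set of size at most $\kappa n$.*
4. *If $\varphi$ is unsatisfiable, then every hitting set has size greater than $\sigma n$.*

The hardness does not depend on having exponentially many sets.

**Corollary 2.3.** *Let $\beta>1$, $0<\gamma<1$ and $d<\mathtt{brute}(\beta)$. Suppose that Hitting Set with at most $2^{n^\gamma}$ sets can be $\beta$-approximated in time $d^{n+o(n)}$. Then for some $\varepsilon>0$, CNF-SAT with polynomially many clauses can be solved in time $O((2-\varepsilon)^N)$.*

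### 2.3 Optimality of Approximate Monotone Local Search

An *$\ell$-extension* of $X$ is a set $Y$ with $|Y|\le\ell$ such that $X\cup Y$ is feasible. An *$(\alpha,c)$-extension algorithm* receives an instance $I$, a set $X$ and an integer $\ell\ge0$. In time $c^\ell|I|^{O(1)}$ it returns a set $Y$ such that $X\cup Y$ is feasible. If $X$ has an $\ell$-extension, then $|Y|\le\alpha\ell$ must hold with probability at least $1/2$.

A *specification list* $\mathcal L$ is a finite nonempty set of pairs $(\alpha,c)$ with $\alpha,c\ge1$. A problem *admits* $\mathcal L$ if it has an extension algorithm for every pair in $\mathcal L$. In the oracle model, these algorithms are the only access to the instance. A call costs $c^\ell$, and every other step costs $1$.

**Theorem 2.4 ([EKMNS24]).** *In the oracle model, approximate monotone local search is a $\beta$-approximation of cost $n^{O(1)}\mathtt{best}(\mathcal L,\beta)^n$. Every $\beta$-approximation has cost at least $n^{-O(1)}\mathtt{best}(\mathcal L,\beta)^n$ on some universe of size at most $n$.*

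We also use the following result from the two preprints mentioned above. It is needed only for Theorem 2.6.

**Theorem 2.5 ([Cla26], see also [Ope26]).** *Satisfiability of 3-CNF formulas with $\mu$ clauses can be decided deterministically in time $T(\mu)$, for a nondecreasing, efficiently computable function with $\log T(\mu)=o(\mu)$.*

The bound given in [Cla26] is $\log T(\mu)=O(\mu/\sqrt{\log\mu})$.

**Theorem 2.6 (Main result: repurposing).** *Let $\mathcal L$ be a specification list and let $\beta\ge1$, with all numbers rational. There is a monotone subset minimization problem $\Pi$ that admits $\mathcal L$ with deterministic algorithms, and whose optimal base for $\beta$-approximation lies between $\mathtt{best}(\mathcal L,\beta)^{s_{\rm circ}}$ and $\mathtt{best}(\mathcal L,\beta)$.*

If $s_{\rm circ}=1$, the two bounds coincide. The problem $\Pi$ is built for this purpose, and its hard instances are padded to length $2^{\varepsilon n}$ for arbitrarily small $\varepsilon>0$.

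We prove Theorem 2.2 in Section 3, Theorem 2.1 and Corollary 2.3 in Section 4, and Theorem 2.6 in Section 5.

## 3 From CNF-SAT to Gap Hitting Set

After rescaling $\varepsilon$ and $\gamma$, it suffices to obtain success probability $\Omega(2^{-5\varepsilon N})$ and exponent $O(w^{1-3\gamma}N^{3\gamma})$, where $1/\varepsilon$ and $1/\gamma$ are integers greater than $3$. We assume that $N$ is large and that no clause is empty. Hidden constants depend only on $\kappa,\sigma,\rho,\varepsilon,\gamma$.

### 3.1 Tools

For every $\Delta\ge3$ and every sufficiently large even $n_0$, one can construct in polynomial time a $\Delta$-regular graph on $n_0$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt\Delta$ [Alo21]. We call it an *expander*. By the expander mixing lemma, the number of ordered adjacent pairs in $X\times X'$ is at most
$$\Delta|X||X'|/n_0+2\sqrt{\Delta|X||X'|}.\tag{2}$$

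The next fact is known, see [GKS13]. We include the short proof.

**Lemma 3.1.** *Fix $\nu\ge2$ and let $q=2^s$. The incidence matrix of points and affine lines of $\mathbb F_q^\nu$ has rank $o(q^\nu)$ over $\mathbb F_2$ as $s\to\infty$.*

*Proof.* The rank is the same over $\mathbb F_q$. So it suffices to show that almost all monomials $\prod_iX_i^{e_i}$ with $0\le e_i<q$ sum to zero on every line.

For almost all of them, the $s$-bit expansions of $e_1,\dots,e_\nu$ vanish on a common window of $\lceil\log_2\nu\rceil+1$ consecutive positions. Restricted to a line with parameter $t$, such a monomial is a combination of powers $t^{f_1+\dots+f_\nu}$, where the binary digits of $f_i$ are a subset of those of $e_i$. Such a power sums to zero over $\mathbb F_q$ unless its exponent is a positive multiple of $q-1$.

Multiplication by $2$ modulo $q-1$ rotates the digits. After rotating the window to the top, a positive exponent becomes a sum that lies strictly between $0$ and $q/2$. Hence it is not a multiple of $q-1$. ∎

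### 3.2 The Construction

**Constants.** We fix the following constants, in this order.

1. Let $\nu=2/\gamma+4$. Choose a power of two $q\ge4$ for which the rank in Lemma 3.1 is at most $\varepsilon q^\nu$. Let $\eta=q^{-\nu}$.

2. Choose $\kappa'<\kappa$ with $D(\kappa',\sigma)>\rho$. Let $0=u_0<\dots<u_P=\kappa'$ split the integral $D(\kappa',\sigma)$ into $P$ equal parts. The integrand is positive and uniformly continuous. So for large $P$ there are $\theta\in(0,1-\sigma)$ and $\xi>0$ such that, for all $p\in[P]$,
$$(1-\theta)(u_p-u_{p-1})\ln z_p\ge\frac\rho P+\xi,\qquad\text{where } z_p=\frac{1-u_{p-1}+2\theta}{\sigma-u_{p-1}+3\theta}>1 .\tag{3}$$
Let $\lambda_p=\ln\frac{1-u_{p-1}}{1-u_p}$ and $\lambda=\sum_p\lambda_p$.

3. Choose an integer $d\ge3$ with
$$(1+2\lambda/\theta)^P\,(1+4/\theta^2)/d\le\varepsilon\eta/16 .\tag{4}$$
Let $L_0=\lceil3d/\xi\rceil$, $L_p=L_0L_{p-1}^{Pd^2}$ and $L=L_P$.

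4. Let $L'=2(L+3)/\varepsilon$ and $J=(L')^{L'}$. Choose a multiple $b$ of $1/\varepsilon$ with $b\ge512J^2/\eta^2$.

5. Choose a sufficiently large integer $\ell$. Let $\Sigma=\{0,1\}^\ell$ and $a=\lfloor\ell P\ln2/\rho\rfloor$. Let $r_p=\lceil\lambda_pa/d\rceil$ and $k_p=(1-\theta)(u_p-u_{p-1})a$.

Note that the list sizes $L$ and $L'$ do not depend on $\ell$. In this section, $o(1)$ refers to $\ell\to\infty$ and is uniform in $N$.

**Lemma 3.2.** *There is a map $f\colon\Sigma^b\to\Sigma^{\varepsilon b}$ with the following property. If all but at most $\varepsilon b/4$ of the sets $\Lambda_1,\dots,\Lambda_b\subseteq\Sigma$ have size at most $L$, then every fiber of $f$ contains at most $L'$ words of $\prod_i\Lambda_i$.*

*Proof.* We may assume that the exceptional sets equal $\Sigma$ and that the others are nonempty. There are at most $|\Sigma|^{(L+1)b}$ such products. For large $\ell$, each has size at most $L^b|\Sigma|^{\varepsilon b/4}\le|\Sigma|^{\varepsilon b/2}$. For a random $f$, a given fiber contains at least $L'$ words of a given product with probability at most $|\Sigma|^{-\varepsilon bL'/2}=|\Sigma|^{-(L+3)b}$. A union bound over products and fibers completes the proof. ∎

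**Cells.** Let $M$ be the smallest multiple of $2Pbq^\nu$ with $M\ell\ge N$. Add dummy variables to $\varphi$ and split the variables into $M$ *cells* of $\ell$ variables each. An assignment is now a word $y\in\Sigma^M$.

We use three expanders. The first, $G_1$, has degree $d$ and a vertex set $V$ of size $M/P$. We identify the cells with the pairs $(p,v)\in[P]\times V$. The expanders $G_2$ and $G_3$ have degrees $b$ and $q^\nu$, and each has $M$ edges. We also identify the cells with the edges of $G_2$, and with the edges of $G_3$, in arbitrary ways.

**The universe.** Let $U=V\times[a]$. Then $n=aM/P\le M\ell\ln2/\rho$, which gives Property 1. We call each set $\{v\}\times[a]$ an *atom*. Let $U_v$ be the union of the $d$ atoms of the neighbors of $v$ in $G_1$.

For every cell $j=(p,v)$ and every symbol $x\in\Sigma$, draw $r_p$ uniform points, with repetition, from each atom of $U_v$. All draws are independent. Let $A_j(x)\subseteq U_v$ be the set of these points. The assignment $y$ is encoded by the set $\bigcup_jA_j(y_j)$.

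A cell $j=(p,v)$ is *selective* if the following holds. For all $F'\subseteq S'\subseteq U_v$ with
$$|S'|\le(\sigma+\theta)da\qquad\text{and}\qquad|F'|\ge(u_{p-1}-2\theta)da,$$
at most $L_0$ symbols $x$ satisfy $A_j(x)\subseteq S'$ and $|A_j(x)\setminus F'|\ge k_p$.

**Constraints.** Choose a uniformly random set $Y\subseteq V$. We impose four kinds of constraints on $y$. The *scope* of a constraint is the set of cells that it involves.

- **(C1)** Every clause of $\varphi$ holds. Its scope consists of at most $w$ cells.
- **(C2)** For a cell $j=(p,v)$, let $F_j(y)$ be the set of elements of $U_v$ that lie in $A_{j'}(y_{j'})$ for some $j'=(p',v')$ with $p'<p$. We call $j$ *typical* for $y$ if
$$|F_j(y)|\ge(u_{p-1}-\theta)da\qquad\text{and}\qquad|A_j(y_j)\setminus F_j(y)|\ge k_p .$$
Every cell $(p,v)$ with $v\notin Y$ must be typical. The scope consists of $j$ and the at most $Pd^2$ cells $(p',v')$ such that $p'<p$ and $v'$ ends a two-step walk from $v$ in $G_1$.
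- **(C3)** At each vertex of $G_2$, the map $f$ applied to the $b$ incident cells takes a prescribed value. These values are chosen independently and uniformly at random.
- **(C4)** At each vertex of $G_3$, identify the incident cells with $\mathbb F_q^\nu$. Choose one uniformly random word $y^0\in\Sigma^M$. On each line at each vertex, the bitwise XOR of $y$ equals that of $y^0$.

**The instance.** Let $Z$ be a set of cells and let $S\subseteq U$. A *$Z$-solution for $S$* is a word $y\in\Sigma^Z$ that satisfies all constraints with scope inside $Z$, and that has $A_j(y_j)\subseteq S$ for all $j\in Z$. Its restriction to any $Z'\subseteq Z$ is a $Z'$-solution for $S$. Let $U(Z)=\bigcup_{(p,v)\in Z}U_v$.

Set $r=\min\{M,\lceil Cw^{1-2\gamma}M^{2\gamma}\rceil\}$ for a large constant $C$. The Hitting Set instance contains a set $E$ if, for some $Z$ with $|Z|\le r$, we have $E\subseteq U(Z)$ and there is no $Z$-solution for $U\setminus E$.

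In three cases we *abort* and output all singletons instead:

- $|Y|>|V|/d$;
- some cell $(p,v)$ with $v\notin Y$ is not selective;
- the instance would contain the empty set.

To compute the instance, we try all $Z$, all $E\subseteq U(Z)$ and all $y\in\Sigma^Z$. The number of triples is $2^{O(r\log(2M/r))}$, and
$$r\log(2M/r)=O(r^{1-\gamma}M^\gamma)=O(w^{1-3\gamma}N^{3\gamma}).$$
This gives Property 2.

### 3.3 Completeness

**Lemma 3.3.** *Each cell is selective with probability $1-o(1)$. For every fixed $y$, each cell is typical for $y$ with probability $1-o(1)$.*

*Proof.* Let $j=(p,v)$, and fix $F'\subseteq S'$ as in the definition of selectivity. Give weight $1$ to the elements of $F'$, weight $z_p$ to those of $S'\setminus F'$, and weight $0$ to the rest of $U_v$. The average weight on $U_v$ is at most
$$z_p(\sigma+\theta)-(z_p-1)(u_{p-1}-2\theta)=1 .$$
Consider the product of the weights of the $dr_p$ points drawn for a symbol $x$. Its expectation is the product, over the $d$ atoms, of the $r_p$-th power of the average weight in the atom. By the AM–GM inequality, this is at most $1$.

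If $A_j(x)\subseteq S'$ and $|A_j(x)\setminus F'|\ge k_p$, then the product of the weights is at least $z_p^{k_p}$. By Markov's inequality and (3), this has probability at most $e^{-(\rho/P+\xi)a}$. These events are independent for different symbols, and $|\Sigma|\le e^{\rho(a+1)/P}$. There are at most $3^{da}$ pairs $(F',S')$. Hence $j$ fails to be selective with probability at most
$$3^{da}e^{(\rho/P-\xi a)L_0}=o(1).$$

Now fix $y$. The cells with first coordinate less than $p$ place $d\sum_{p'<p}r_{p'}$ independent uniform points in each atom. Therefore $\mathbb E|F_j(y)|=(u_{p-1}+o(1))da$. Cell $j$ places $r_p$ further points in each atom of $U_v$. So, up to a factor $1+o(1)$, the expectation of $|A_j(y_j)\setminus F_j(y)|$ is
$$a(1-u_{p-1})\,d\,(1-e^{-\lambda_p/d})\ \ge\ a(1-u_{p-1})(1-e^{-\lambda_p})=a(u_p-u_{p-1}).$$
Both quantities depend on $O(a)$ independent points and change by at most $1$ when one point changes. The bounded differences inequality gives the second assertion. ∎

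*Proof of Property 3.* Fix a satisfying assignment $y$ and let $R=\bigcup_jA_j(y_j)$. Each atom receives $d\sum_pr_p$ independent points, so $\mathbb E|R|=(\kappa'+o(1))n$. By Markov's inequality, $|R|\le\kappa n$ with probability at least $1-\kappa'/\kappa-o(1)$.

Let $Y^*$ be the set of all $v$ such that some cell $(p,v)$ is not selective or is not typical for $y$. By Lemma 3.3 and Markov's inequality, $|Y^*|\le|V|/d$ with probability $1-o(1)$. Thus both bounds hold with constant probability. Condition on any choice of the sets $A_j(x)$ for which they hold.

The remaining random choices are independent of each other.

- We have $Y=Y^*$ with probability $2^{-M/P}\ge2^{-\varepsilon M\ell}$.
- The word $y$ satisfies (C3) with probability $2^{-(2M/b)\varepsilon b\ell}=2^{-2\varepsilon M\ell}$.
- The constraints (C4) form a linear system over $\mathbb F_2$ of rank at most $(2M/q^\nu)\,\varepsilon q^\nu\ell$. So $y$ satisfies them with probability at least $2^{-2\varepsilon M\ell}$.

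Suppose that all three events occur. Then $y$ satisfies every constraint. If a set $E$ is disjoint from $R$, then for every $Z$ the word $y|_Z$ is a $Z$-solution for $U\setminus E$. Hence we do not abort, and $R$ is a hitting set. ∎

### 3.4 Soundness

Property 4 is immediate if we abort, so assume that we do not. Fix $S\subseteq U$ with $|S|\le\sigma n$. From now on, all solutions are solutions for $S$, and no constant depends on $S$. We first obtain short lists for most cells.

**Lemma 3.4.** *For all but at most $\varepsilon\eta M/16$ cells $j$, there are a set $Z_j\ni j$ of $O(1)$ cells and a list $\Lambda_j\subseteq\Sigma$ of size at most $L$ such that every $Z_j$-solution has $y_j\in\Lambda_j$.*

*Proof.* The density of $S$ in $U_v$ is the average of its densities in the atoms adjacent to $v$. By the eigenvalue bound, its variance over $v\in V$ is at most $4/d$. So it exceeds $\sigma+\theta$ for at most $4|V|/(d\theta^2)$ vertices. Let $V_0$ consist of these vertices and those of $Y$.

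Obtain $V_p$ from $V_{p-1}$ by adding every $v$ for which more than a $\theta/(2\lambda)$ fraction of the $d^2$ two-step walks from $v$ end in $V_{p-1}$. Counting walks from their other end gives $|V_p|\le(1+2\lambda/\theta)|V_{p-1}|$. By (4), $|V_P|\le\varepsilon\eta|V|/16$.

We show by induction on $p$ that every cell $j=(p,v)$ with $v\notin V_p$ has a list of size at most $L_p$. Consider the cells $(p',v')$ with $p'<p$ in the scope of the constraint (C2) of $j$. Call such a cell *known* if $v'\notin V_{p-1}$. By induction, every known cell $j'$ has a set $Z_{j'}$ and a list of size at most $L_{p-1}$. Let $Z_j$ be the union of the scope and these sets $Z_{j'}$.

Let $y$ be a $Z_j$-solution. Let $F'$ be the part of $U_v$ covered by the sets $A_{j'}(y_{j'})$ of the known cells. There are at most $L_{p-1}^{Pd^2}$ possibilities for $F'$, and $F'\subseteq S\cap F_j(y)$.

Every element of $F_j(y)\setminus F'$ lies in the atom of the middle vertex of a two-step walk from $v$ to some $v'\in V_{p-1}$, and it is covered by a cell $(p',v')$. One walk accounts for at most $\sum_{p'}r_{p'}\le2\lambda a/d$ elements. There are at most $\theta d^2/(2\lambda)$ such walks. Hence $|F_j(y)\setminus F'|\le\theta da$.

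Now (C2) gives $|F'|\ge(u_{p-1}-2\theta)da$ and $|A_j(y_j)\setminus F'|\ge k_p$. Also $A_j(y_j)\subseteq S\cap U_v$, and $|S\cap U_v|\le(\sigma+\theta)da$ because $v\notin V_0$. Since $j$ is selective, each $F'$ leaves at most $L_0$ values for $y_j$. This gives a list of size at most $L_p$. ∎

Next we show that a constant number of choices resolves most of the ambiguity in the lists. Given a set $H$ of cells, we say that $Z\supseteq H\cup\{j\}$ *pins* $j$ if any two $Z$-solutions that agree on $H$ also agree on $j$. If $Z$ pins $j$, then so does every superset of $Z$.

**Lemma 3.5.** *There are a set $H$ of $O(1)$ cells and a set of at least $(1-\eta)M$ cells, called the core, with the following property. Each core cell $j$ is pinned by a set $Z'(j)$, and for every set $W$ of core cells,*
$$\Big|\bigcup_{j\in W}Z'(j)\Big|=O(|W|^{1-\gamma}M^\gamma).$$

*Proof.* The graph $G_2$ has $n_2=2M/b$ vertices. Call a vertex *good* if at most $\varepsilon b/4$ of its incident cells have no list in Lemma 3.4. At most $\eta M/(2b)$ vertices are not good, and they are incident with at most $\eta M/2$ cells.

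For a good vertex $v$, let $\widehat Z_v$ consist of the incident cells and the sets $Z_j$ of those that have lists. This set has constant size. By (C3) and Lemma 3.2, the restrictions of all $\widehat Z_v$-solutions to the cells at $v$ lie in a set $\Omega_v$ of at most $L'$ words.

A cell $j$ at $v$ partitions $\Omega_v$ according to the value at $j$. Call this partition the *type* of $j$ at $v$. There are at most $J$ types at $v$. By definition,

$(*)$ two $\widehat Z_v$-solutions that agree on one cell at $v$ agree on all cells of the same type at $v$.

Form a graph $G'$ by deleting the vertices of $G_2$ that are not good and splitting each good vertex into one *node* per type. Each remaining cell joins the nodes given by its types at its two endpoints. Then repeatedly delete nodes of degree less than $\eta b/(4J)$. There are at most $Jn_2$ nodes, so this removes at most $\eta M/2$ further cells. The edges that remain in $G'$ form the core.

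**Claim 3.6.** *For $0\le i\le\lceil\log_2M\rceil$, every ball of radius $i$ in $G'$ has $\Omega(2^i)$ nodes.*

*Proof.* Let $X$ be a nonempty set of nodes and let $X'$ be its set of neighbors. The pairs consisting of a node of $X$ and an incident edge give distinct ordered adjacent pairs of $G_2$. Applying (2) to the vertices underlying $X$ and $X'$ gives
$$\frac{\eta b}{4J}|X|\le\frac{b|X||X'|}{n_2}+2\sqrt{b|X||X'|}.$$
Hence either $|X'|\ge\eta n_2/(8J)$, or $|X'|\ge\eta^2b|X|/(256J^2)\ge2|X|$. So a ball of radius $i$ has at least $\min\{2^i,\eta n_2/(8J)\}$ nodes. ◁

Let $I=\lceil\log_2M\rceil$. For $0\le i\le I$, let $N_i$ be a maximal set of nodes at pairwise distance greater than $2i$. The set $N_0$ contains all nodes. The balls of radius $i$ around the nodes of $N_i$ are disjoint, so $|N_i|=O(M2^{-i})$. In particular $|N_I|=O(1)$. Let $H$ contain one core cell incident with each node of $N_I$.

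By maximality, we can fix for each node of $N_{i-1}$ a path of length at most $2i$ to a node of $N_i$. For a core cell $j$, start at one of its endpoints and follow these paths until $N_I$ is reached. Let $Z'(j)$ be the union of $H$ and the sets $\widehat Z_v$ of all vertices $v$ underlying this walk. Applying $(*)$ along the walk, backwards from its end, shows that $Z'(j)$ pins $j$.

In stage $i$, the walks of the cells in $W$ use at most $\min\{|W|,|N_{i-1}|\}$ paths. So the number of nodes on all these walks is at most
$$\sum_{i=1}^I(2i+1)\,|W|^{1-\gamma}|N_{i-1}|^\gamma=O(|W|^{1-\gamma}M^\gamma).\qquad∎$$

A clause may lie entirely outside the core, so we have to pin the other cells as well.

**Lemma 3.7.** *Every cell $j$ is pinned by a set $Z(j)$ such that, for every set $W$ of cells,*
$$\Big|\bigcup_{j\in W}Z(j)\Big|=O(|W|^{1-2\gamma}M^{2\gamma}).$$

*Proof.* Let $E_0$ be the set of cells outside the core, so $|E_0|\le q^{-\nu}M$. Given $E_i$, let $X_i$ be the set of vertices of $G_3$ with more than $q^{\nu-1}$ incident cells in $E_i$. Let $E_{i+1}$ consist of the cells of $E_i$ with both endpoints in $X_i$.

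We have $|X_i|\le2q^{1-\nu}|E_i|$, and $G_3$ has $2Mq^{-\nu}$ vertices. By (2),
$$|E_{i+1}|\le|E_i|\left(\frac{q^2|E_i|}M+2q^{1-\nu/2}\right)\le3q^{1-\nu/2}|E_i|\le q^{-1/\gamma}|E_i| .$$
Thus $|E_i|\le Mq^{-i/\gamma}$, and $E_i$ is eventually empty.

Let $j\in E_i\setminus E_{i+1}$, and take an endpoint of $j$ outside $X_i$. At this vertex, at least $q^{\nu-1}$ lines pass through $j$, and they meet only in $j$. So one of them contains no other cell of $E_i$. Call it the *line of $j$*.

Define $\mathrm{cl}(j)=\{j\}$ for a core cell $j$. For any other cell $j$, let $\mathrm{cl}(j)$ be the union of $\{j\}$ and the sets $\mathrm{cl}(j')$ of the other cells $j'$ on the line of $j$. By induction, $|\mathrm{cl}(j)|\le q^i$ whenever $j\notin E_i$.

Let $Z(j)$ be the union of $\mathrm{cl}(j)$ and the sets $Z'(j')$ of the core cells $j'\in\mathrm{cl}(j)$. The constraint (C4) determines each cell of a line from the others. So, by induction, $Z(j)$ pins $j$.

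Given $W\neq\emptyset$, let $i\ge0$ be minimal with $Mq^{-i/\gamma}\le|W|$. Then $|E_i|\le|W|$ and $q^i\le q(M/|W|)^\gamma$. Let $W'$ be the set of cells outside $E_i$ that belong to $W$ or to the line of a cell of $E_i$. Then $|W'|\le q|W|$, and
$$\bigcup_{j\in W}\mathrm{cl}(j)\subseteq E_i\cup\bigcup_{j\in W'}\mathrm{cl}(j).$$
The right-hand side has size at most $|W|+q^{i+1}|W|=O(|W|^{1-\gamma}M^\gamma)$. Now apply Lemma 3.5 to its core cells, and use $(1-\gamma)^2\ge1-2\gamma$. ∎

*Proof of Property 4.* For each $\omega\in\Sigma^H$, define a full assignment $y^\omega$ as follows. Its value at $j$ is the common value at $j$ of all $Z(j)$-solutions that extend $\omega$. If there is no such solution, the value is arbitrary.

Since $\varphi$ is unsatisfiable, each $y^\omega$ violates some clause. Choose one such clause for each $\omega$, and let $W$ be the union of their scopes. Then $|W|\le|\Sigma|^{|H|}w=O(w)$. By Lemma 3.7, the set $Z=\bigcup_{j\in W}Z(j)$ has size at most $r$ if $C$ is large enough.

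Suppose that $y$ is a $Z$-solution, and let $\omega=y|_H$. Then $y$ agrees with $y^\omega$ on $W$. So $y$ violates a clause with scope inside $Z$, contradicting (C1). Hence there is no $Z$-solution for $S$.

Let $E=U(Z)\setminus S$. All sets $A_j(x)$ with $j\in Z$ lie in $U(Z)$, so there is no $Z$-solution for $U\setminus E$ either. Therefore $E$ belongs to the instance, and $S$ does not hit it. ∎

This completes the proof of Theorem 2.2.

## 4 The Optimal Base for Hitting Set

Both directions of Theorem 2.1 use a form of Schuler's width reduction [Sch05].

**Lemma 4.1.** *Let $\varphi$ have $N$ variables and $m$ clauses, and let $w\ge1$. In time $(m+1)^{N/w}|\varphi|^{O(1)}$ one can list formulas of width at most $w$, each obtained from $\varphi$ by deleting literals from clauses, such that every satisfying assignment of $\varphi$ satisfies one of them.*

*Proof.* For a set $Q$ of literals, obtain $\varphi_Q$ by deleting the literals of $Q$ and then keeping only the first $w$ literals of each clause.

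Fix a satisfying assignment $x$ and start with $Q=\emptyset$. We maintain that all literals in $Q$ are false under $x$. If $x$ violates a clause of $\varphi_Q$, then this clause was truncated, so it consists of $w$ false literals outside $Q$. Add them to $Q$. This happens at most $N/w$ times. It therefore suffices to try all sequences of at most $N/w$ clauses. ∎

Every listed formula implies $\varphi$. We discard those that contain an empty clause.

*Proof of Theorem 2.1, lower bound.* First let $\beta>1$. The function $D(\kappa,\beta\kappa)=\mathcal H(\kappa)-\beta\kappa\mathcal H(1/\beta)$ attains its maximum $\ln\mathtt{brute}(\beta)$ at some $\kappa\in(0,1/\beta)$, as computed in [EKMNS24]. Fix this $\kappa$, let $\sigma=\beta\kappa$, and take $\rho<\ln\mathtt{brute}(\beta)$ and $\varepsilon>0$.

Suppose that a $\beta$-approximation runs in time $d^n|I|^{O(1)}$. Given $\varphi$, apply Lemma 4.1 with $w=\lceil\delta N\rceil$. For each listed formula, repeat the following $O(2^{\varepsilon N})$ times. Apply Theorem 2.2 with $\gamma=1/2$, run the approximation, and accept if it returns a set of size at most $\sigma n$.

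An unsatisfiable formula is never accepted. A satisfiable one is accepted with probability at least $1/2$. The running time is
$$(m+1)^{1/\delta}\cdot2^{(\ln d/\rho+\varepsilon+O(\sqrt\delta))N}\cdot|\varphi|^{O(1)},$$
where the constant in $O(\sqrt\delta)$ does not depend on $\delta$. Letting $\delta\to0$, then $\varepsilon\to0$ and $\rho\to\ln\mathtt{brute}(\beta)$, gives $s_{\rm cnf}\ln\mathtt{brute}(\beta)\le\ln d$.

The case $\beta=1$ follows because $\mathtt{hs}(1)\ge\mathtt{hs}(\beta)$ and $\mathtt{brute}(\beta)\to2$ as $\beta\to1$. ∎

*Proof of Theorem 2.1, upper bound.* Suppose that CNF-SAT can be solved in time $2^{sN}|\varphi|^c$. By self-reduction and repetition, we can also find satisfying assignments with high probability.

Fix a large constant $B$. After adding unused elements, split the universe into blocks of size $B$. For each $0\le k\le B$, there is a family of $B^{O(1)}\mathtt{brute}(\beta)^B$ subsets of a block, each of size at most $\beta k$, such that every $k$-subset of the block lies in one of them. Indeed, if $\beta k\ge B$, the block itself suffices. Otherwise, take $O(B)\binom Bk/\binom{\lfloor\beta k\rfloor}k$ random sets of size $\lfloor\beta k\rfloor$, and note that
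$$\binom Bk\Big/\binom{\lfloor\beta k\rfloor}k\le B^{O(1)}\binom Bke^{-\beta\mathcal H(1/\beta)k}\le B^{O(1)}\mathtt{brute}(\beta)^B .$$
Index each family surjectively by strings of $g=B\log_2\mathtt{brute}(\beta)+O(\log B)$ bits.

View the instance as a monotone CNF formula with $m$ clauses, and apply Lemma 4.1 with $w=\lceil\delta n\rceil$. For each listed instance and each vector $(k_i)\in\{0,\dots,B\}^{n/B}$, build the following formula on $gn/B$ variables. In block $i$, the variables select a member of the family for $k_i$. The formula requires that the union of the selected members is a hitting set. Each set of the instance meets at most $w$ blocks, so it can be expressed by at most $2^{gw}$ clauses.

A satisfying assignment gives a hitting set of the original instance, of size at most $\beta\sum_ik_i$. If $(k_i)$ lists the intersection sizes of an optimal solution, then the formula is satisfiable for one of the listed instances. We return the smallest hitting set found, or the whole universe if none is found. The running time is
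$$(m+1)^{1/\delta}\,(B+1)^{n/B}\,2^{sgn/B}\,2^{cgw}\,|I|^{O(1)}.$$
Taking $B$ large and then $\delta$ small gives $\mathtt{hs}(\beta)\le\mathtt{brute}(\beta)^s$. ∎

*Proof of Corollary 2.3.* Repeat the proof of the lower bound with $w=\lceil N^{\gamma/3}\rceil$, and use Theorem 2.2 with parameter $\gamma/3$. Lemma 4.1 now takes time $2^{o(N)}$. For large $N$, the instances have $2^{O(N^{2\gamma/3})}\le2^{n^\gamma}$ sets. The total time is $2^{(\ln d/\rho+\varepsilon+o(1))N}$, and we can choose $\rho$ and $\varepsilon$ so that $\ln d/\rho+\varepsilon<1$. ∎

## 5 Lower Bounds for Repurposing

We now prove Theorem 2.6. Write $\mathtt{best}=\mathtt{best}(\mathcal L,\beta)$. The upper bound follows from Theorem 2.4, so we may assume $\mathtt{best}>1$. We follow the adversary of [EKMNS24], but replace its hidden set by a codeword that encodes a satisfying input of a circuit.

### 5.1 Critical Queries

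For integers $0\le k<n/\beta$, let $b_k=\lfloor\beta k\rfloor+1\le n$, and define
$$B(X,\ell)=\{R\subseteq[n]: |R|=k,\ |R\setminus X|\le\ell\}.$$
The size of this family depends on $X$ only through $|X|$. A query $(X,\ell)$ is *critical* for $(\alpha,c)\in\mathcal L$ if $|X|+\alpha\ell<b_k$. Let
$$F(n,k)=\min\ \frac{c^\ell\binom nk}{|B(X,\ell)|},$$
where the minimum ranges over all $(\alpha,c)\in\mathcal L$ and all their critical queries with $B(X,\ell)\ne\emptyset$. Taking $|X|=k$ and $\ell=0$ shows that $F(n,k)\le\binom nk$.

**Lemma 5.1.** *For every $N$ there are $n\le N/\log_2\mathtt{best}+O(\log N)$ and $k<n/\beta$ with $F(n,k)\ge2^N$.*

*Proof.* Consider the following oracle algorithm. For each $k<n/\beta$, take $(\alpha,c)$, $|X|$ and $\ell$ attaining the minimum $F(n,k)$. Query $O(\binom nk/|B(X,\ell)|)$ uniformly random sets of this size. Return the smallest feasible set found, or the universe if there is none.

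If the optimum is $k$, then with constant probability some query yields a solution of size at most $|X|+\alpha\ell<b_k$, and hence at most $\beta k$. If the optimum is at least $n/\beta$, every feasible set is good enough. So this is a $\beta$-approximation of cost $n^{O(1)}\max_kF(n,k)$.

By Theorem 2.4, for every $n_0$ there are $n\le n_0$ and $k$ with $F(n,k)\ge n_0^{-O(1)}\mathtt{best}^{n_0}$. Take $n_0=N/\log_2\mathtt{best}+O(\log N)$. ∎

### 5.2 Sparse Hash Functions

Fix $n$, $k$ and an integer $g\ge2$. Let $L=7g$, and let $\Delta$ be the smallest integer with $L^2(1-1/g)^\Delta\le2^{1-L}$. Two sets are *far* if their symmetric difference has more than $n/g$ elements.

A *sparse hash* is a map $h\colon2^{[n]}\to\{0,1\}^{2n}$ in which each output bit depends on the membership of at most $\Delta$ elements and is given by a truth table. Write $h_{\le j}$ for its first $j$ bits.

We call $h$ *good* if the following holds for all $X\subseteq[n]$ and $0\le\ell\le n$ with $B=B(X,\ell)\ne\emptyset$. No $L$ pairwise far members of $B$ have the same value of $h_{\le j}$, where $j=\lceil\log_2|B|+n/g\rceil\le2n$.

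Let $Q=2L\cdot2^{\lceil n/g\rceil}\sum_{i\le n/g}\binom ni$.

**Lemma 5.2.** *A random sparse hash is good with probability at least $1/2$. If $h$ is good, then for every $t\le2n$, every fiber of $h_{\le t}$ contains at most $Q\max\{1,|B(X,\ell)|2^{-t}\}$ members of $B(X,\ell)$.*

*Proof.* For each output bit, independently choose $\Delta$ uniform elements with repetition and a uniform truth table. Fix $L$ pairwise far sets. Except with probability $L^2(1-1/g)^\Delta$, they select $L$ distinct entries of the table. So the bit is constant on them with probability at most $2^{2-L}$. By a union bound, $h$ fails to be good with probability at most
$$\sum_{X,\ell}|B|^L2^{(2-L)j}\le(n+1)2^n\cdot2^{4n}\cdot2^{-Ln/g}\le\tfrac12 .$$

Now let $h$ be good, and consider a fiber of $h_{\le j}$ inside $B$. A maximal pairwise far subfamily has fewer than $L$ members, and every member of the fiber is within distance $n/g$ of one of them. So the fiber has at most $L\sum_{i\le n/g}\binom ni$ members. A fiber of $h_{\le t}$ meets at most $2^{\max\{0,j-t\}}$ fibers of $h_{\le j}$. The bound follows. ∎

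The number of ones among $n$ bits can be computed with $O(n)$ gates. Hence each of the following questions can be written as a 3-CNF formula with at most $\mu=c_0L^22^\Delta n$ clauses, for an absolute constant $c_0$.

- **(Q1)** Given $|X|$ and $\ell$, are there a set $X$ and $L$ members of $B(X,\ell)$ that violate goodness?
- **(Q2)** Given $X$, $\ell$ and $t$, is there an $R\in B(X,\ell)$ with $h_{\le t}(R)=0$ that has a prescribed intersection with a prescribed subset of $[n]$?

### 5.3 The Problem

An instance of $\Pi$ consists of integers $n$, $k$ and $g$ as above, a sparse hash $h$, a circuit $C$ with $N$ inputs, and a padding string. We require that $2^N\le F(n,k)$, that the padding has length at least $Q+T(\mu)$, and that $h$ is good. By Theorem 2.5 and (Q1), these conditions can be checked in time polynomial in the input length. Other strings encode a fixed trivial instance.

Let $t=\lceil\log_2\binom nk\rceil-N\ge0$. A $k$-subset $R$ of $[n]$ is *winning* if $h_{\le t}(R)=0$ and $C$ accepts the next $N$ bits of $h(R)$. A set $S\subseteq[n]$ is feasible if $|S|\ge b_k$ or $S$ contains a winning set. This family is monotone and contains $[n]$.

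**Lemma 5.3.** *The problem $\Pi$ admits $\mathcal L$ with deterministic algorithms.*

*Proof.* Let $(\alpha,c)\in\mathcal L$, and let $(X,\ell)$ be a query. Let $Y_0$ be any set of $\max\{0,b_k-|X|\}$ elements outside $X$. Then $X\cup Y_0$ is feasible. If the query is not critical, then $|Y_0|\le\alpha\ell$, and we return $Y_0$.

If the query is critical, then $|X|+\ell<b_k$. So $X$ has an $\ell$-extension if and only if $B(X,\ell)$ contains a winning set. By the definition of $F$,
$$2^t\ge\binom nk\Big/F(n,k)\ge|B(X,\ell)|\,c^{-\ell}.$$
By Lemma 5.2, at most $Qc^\ell$ sets $R\in B(X,\ell)$ have $h_{\le t}(R)=0$. We list them by branching on the elements one at a time and pruning with (Q2). This takes $O(nQc^\ell)$ calls to the 3-SAT algorithm. We return $R\setminus X$ if a winning set $R$ appears, and $Y_0$ otherwise. Because of the padding, the running time is $c^\ell|I|^{O(1)}$. ∎

*Proof of Theorem 2.6.* Suppose that a $\beta$-approximation for $\Pi$ runs in time $d^n|I|^{O(1)}$, and fix $\varepsilon>0$. Choose $g$ so large that $Q\le2^{\varepsilon n}$ for large $n$. Since $g$ is now constant, $\mu=O(n)$, and so $T(\mu)\le2^{\varepsilon n}$ for large $n$.

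Given a circuit $C$ with $N$ inputs, choose $n$ and $k$ by Lemma 5.1. Note that $n\ge N$. Repeat the following $O(Q)$ times.

1. Draw a random sparse hash $h$. If it is not good, skip this round.
2. Add a uniformly random vector of $\{0,1\}^{2n}$ to $h$. This preserves goodness.
3. Run the approximation on the resulting instance, and accept if it returns a set of size less than $b_k$.

If $C$ is unsatisfiable, there is no winning set, and we never accept.

Suppose that $C$ accepts some input $x$. Apply Lemma 5.2 to $B(\emptyset,k)$, which consists of all $k$-subsets. Since $\binom nk\le2^{t+N}<2\binom nk$, the map $h_{\le t+N}$ takes at least $2^{t+N}/(2Q)$ values on these subsets. After the random shift, $(0^t,x)$ is one of these values with probability at least $1/(2Q)$. In that case the optimum is at most $k$, and we accept with probability at least $1/2$. So $O(Q)$ rounds suffice.

The total running time is $d^n2^{O(\varepsilon n)}|C|^{O(1)}$, where the constant in $O(\varepsilon n)$ does not depend on $\varepsilon$. By Lemma 5.1, letting $\varepsilon\to0$ gives $s_{\rm circ}\le\log_2d/\log_2\mathtt{best}$. Equivalently, $d\ge\mathtt{best}^{s_{\rm circ}}$. ∎

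## 6 Conclusion

The bases $\mathtt{brute}(\beta)$ and $\mathtt{best}(\mathcal L,\beta)$ were defined by counting oracle queries. We have shown that they are also the optimal bases of explicit problems, provided that exhaustive search is optimal for CNF-SAT. For Hitting Set the connection goes both ways, and one constant determines the complexity of every approximation ratio.

Three questions remain open. First, the instances in Corollary 2.3 have up to $2^{n^\gamma}$ sets. Does the bound hold with polynomially many sets?

Second, the problem in Theorem 2.6 is artificial. Is $\mathtt{best}(\mathcal L,\beta)$ the optimal base of a natural problem, or at least of a subclass of Hitting Set? The code of Section 3 does not settle this, because its analysis needs the whole codeword to lie inside the given set.

Third, our reductions are randomized. Does Theorem 2.1 also hold for deterministic algorithms?
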